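\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Odd integrals of motion and binary nonlinearization of the super
Dirac systems under symmetry constraints of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The super Dirac hierarchy is nonlinearized under the symmetry constraint
of every order $k\ge0$. The constrained flows are Hamiltonian on
$\mathbb{R}^{4N+2k|2N+2k}$. On an explicit dense open set they have
$2N+k$ even integrals in involution and $2N+2k$ independent odd
integrals, one for each branch point of the spectral curve. The odd
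integrals are algebraic and satisfy Clifford relations. They give
Liouville integrability, and they split the system canonically into the
classical Dirac flows and constant odd variables. The general solution
is thereby expressed through the classical one by a finite formula. All
polynomial and rational integrals of the constrained hierarchy are also
determined. In particular, the $3N$ integrals previously proposed for the
Bargmann case $k=0$ are dependent, and for $N\ge2$ no rational family can
replace them.
\end{abstract}

\section{Introduction}

Nonlinearization of Lax pairs turns a soliton equation into commuting
finite-dimensional Hamiltonian systems \cite{Cao}. Its binary version
uses both eigenfunctions and adjoint eigenfunctions \cite{MS}. It has
been applied to the Dirac systems \cite{Ma} and to higher-order
constraints of the AKNS systems \cite{LM}, and the resulting flows lead
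to Jacobi inversion problems \cite{MZ}.

The method was extended to the super AKNS system in \cite{HYCZ}, and to
the super Dirac system by Yu, He, Ma and Cheng \cite{YHMC}. Theorem 1 of
\cite{YHMC} states that the Bargmann constrained flows on
$\mathbb{R}^{4N|2N}$ are Liouville integrable, with $3N$ independent
even integrals $f_1,\dots,f_N,F_1,\dots,F_{2N}$. The same scheme was used
for other super hierarchies \cite{YHCH,HFZ}, and for the first implicit
constraint of the super AKNS system in \cite{YHH}, where further implicit
constraints were left open. However, only $2N$ of the $3N$ functions of
\cite{YHMC} are independent (Remark \ref{Rdep} below). Moreover,
Liouville integrability on a supermanifold requires odd integrals
\cite{Sh,Je}. Those suggested in \cite[Remark 2]{YHMC} are the $f_j$
multiplied by an external odd parameter, so they carry no further
information. A general theorem of Shander \cite{Sh} reduces a super flow
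to its classical part and a linear nonautonomous system, but does not
solve the latter.

In this paper we construct the missing integrals for the constraints of
all orders. There are as many odd integrals as odd coordinates, which is
twice the number that Liouville integrability requires. We use them to
decouple the odd variables and to write down the general solution to all
orders in these variables. We also prove that the constrained hierarchy
has no rational odd integral, so that algebraic functions cannot be
avoided.

Several tools are borrowed. Rational Lax matrices and their Poisson
brackets are standard \cite{AHP}. For $k=0$ ours is of $osp(1|2)$ Gaudin
type \cite{BM,KM}; see \cite{Ze} for a recent $gl(1|1)$ analogue. The
classical level sets are described by the polynomials of Jacobi and
Mumford \cite{Mu}. The function in Lemma \ref{Ltheta} is similar in
spirit to the square root of the Casimir element of $osp(1|2)$
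\cite{ABF}. Splitting off odd variables with constant brackets is the
device behind the super Darboux theorem \cite{Ko} and the removal of free
fermions \cite{GS}. Darboux transformations and nonlocal symmetries of
related super equations appear in \cite{XL,ZTL}. To our knowledge, the
odd integrals and the three theorems below are new.

Section 2 recalls the hierarchy, and section 3 describes the constraints
and their phase spaces. Section 4 gives the Hamiltonian form and the even
integrals. The odd integrals are constructed in section 5, the general
solution in section 6, and the rational integrals are classified in
section 7. Section 8 contains concluding remarks.

\section{The super Dirac hierarchy}

Let $\g$ be the set of matrices
\[
X=\M(a,b,c,\rho,\delta)=
\begin{pmatrix}a&b&\rho\\ c&-a&\delta\\ \delta&-\rho&0\end{pmatrix}
\]
with $a,b,c$ even and $\rho,\delta$ odd. This is the Grassmann envelope
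of $B(0,1)=osp(1|2)$. As in \cite{YHMC} we also write $a=C$, $b=A+B$,
$c=A-B$. If the entries of $Z\in\g$ carry the subscript $Z$, then
$[Z,X]$ has the entries
\begin{equation}\label{comm}
\left\{\begin{array}{l}
a_{[Z,X]}=b_Zc-c_Zb+\rho_Z\delta+\delta_Z\rho,\\
b_{[Z,X]}=2(a_Zb-b_Za-\rho_Z\rho),\\
c_{[Z,X]}=2(c_Za-a_Zc+\delta_Z\delta),\\
\rho_{[Z,X]}=a_Z\rho+b_Z\delta-a\rho_Z-b\delta_Z,\\
\delta_{[Z,X]}=c_Z\rho-a_Z\delta-c\rho_Z+a\delta_Z.
\end{array}\right.
\end{equation}
We use the symmetric, invariant and nondegenerate form
\[
\la Z,X\ra=\tfrac12{\rm Str}(ZX)
=a_Za+\tfrac12(b_Zc+c_Zb)+\rho_Z\delta-\delta_Z\rho,
\]
and put
\[
\Delta(X)=\la X,X\ra=a^2+bc+2\rho\delta .
\]
For $\sigma=\M(0,1,-1,0,0)$ we have
$[\sigma,X]=\M(2A,-2C,-2C,\delta,-\rho)$ and $\la\sigma,X\ra=-B$. Thus
$X$ is determined by $[\sigma,X]$ and $\la\sigma,X\ra$.

The super Dirac spectral problem \cite{MHQ,YHMC}, with potential
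$u=(r,s,\alpha,\beta)^T$, is
\begin{equation}\label{U}
\phi_x=U\phi,\qquad U=\lambda\sigma+Q,\qquad Q=\M(r,s,s,\alpha,\beta).
\end{equation}
Let $V=\sum_{i\ge0}V_i\lambda^{-i}$ be the solution of
\begin{equation}\label{V}
V_x=[U,V],\qquad V_0=\sigma,\qquad \Delta(V)=-1 .
\end{equation}
The last condition says that all constants of integration are zero. The
solution is unique, because (\ref{V}) reads
\begin{equation}\label{rec}
[\sigma,V_{i+1}]=V_{i,x}-[Q,V_i],\qquad
2\la\sigma,V_{i+1}\ra=-\sum_{l=1}^{i}\la V_l,V_{i+1-l}\ra .
\end{equation}
In particular $V_1=Q$. With $V^{(n)}=\sum_{i=0}^nV_i\lambda^{n-i}$, the
compatibility of (\ref{U}) and $\phi_{t_n}=V^{(n)}\phi$ gives the super
Dirac hierarchy
\begin{equation}\label{hier}
Q_{t_n}=[\sigma,V_{n+1}],\qquad n\ge0 .
\end{equation}

\section{The symmetry constraints}

Fix distinct real numbers $\lambda_1,\dots,\lambda_N$ and an integer
$k\ge0$, and put
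\[
g=N+k\ge1,\qquad p(\lambda)=\prod_{j=1}^N(\lambda-\lambda_j).
\]
Let $\phi_j=(\phi_{1j},\phi_{2j},\phi_{3j})^T$ and
$\psi_j=(\psi_{1j},\psi_{2j},\psi_{3j})^T$, where the third components
are odd and the others even. With the adjoint problems written in row
form, the spatial and temporal systems are
\begin{align}
\phi_{j,x}&=U(\lambda_j)\phi_j,&
\psi_{j,x}^T&=-\psi_j^TU(\lambda_j),\label{xflow}\\
\phi_{j,t_n}&=V^{(n)}(\lambda_j)\phi_j,&
\psi_{j,t_n}^T&=-\psi_j^TV^{(n)}(\lambda_j).\label{tflow}
\end{align}
Define $S_j\in\g$ by $\la Y,S_j\ra=\psi_j^TY\phi_j$ for all $Y\in\g$,
and let $f_j=\psi_j^T\phi_j$. Omitting the index $j$, we have
\[
S=\M(\psi_1\phi_1-\psi_2\phi_2,\ 2\psi_2\phi_1,\ 2\psi_1\phi_2,\
\psi_3\phi_1-\psi_2\phi_3,\ \psi_1\phi_3+\psi_3\phi_2),
\]
\begin{equation}\label{cas}
\Delta(S)=(\psi_1\phi_1+\psi_2\phi_2)^2
+2(\psi_1\phi_1+\psi_2\phi_2)\psi_3\phi_3=f^2 .
\end{equation}
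The symmetry constraint of order $k$ \cite[eq.~(20)]{YHMC} equates the
components $A,C,\rho,\delta$ of $V_{k+1}$ and $\sum_jS_j$, that is,
\begin{equation}\label{con}
[\sigma,V_{k+1}]=\sum_{j=1}^N[\sigma,S_j].
\end{equation}
The Bargmann constraint is the case $k=0$, and $N=0$ gives the stationary
flows. Introduce the Lax matrix
\begin{equation}\label{L}
L(\lambda)=P(\lambda)+\sum_{j=1}^N\frac{S_j}{\lambda-\lambda_j},
\end{equation}
where for the moment $P=V^{(k)}$. By (\ref{rec}),
$P_x-[U,P]=[\sigma,V_{k+1}]$, and by (\ref{xflow}),
$S_{j,x}=[U(\lambda_j),S_j]$. Hence, given (\ref{xflow}), the constraint
(\ref{con}) is equivalent to $L_x=[U,L]$.

We now take the coefficients of $P$ as new variables. Let
\begin{equation}\label{P}
P(\lambda)=\sum_{i=0}^kP_i\lambda^{k-i},\qquad P_0=\sigma,\qquad
\Delta(P(\lambda))=-\lambda^{2k}+O(\lambda^{k-1}).
\end{equation}
The last condition expresses the components $B_1,\dots,B_k$ as
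polynomials in the components $A_i,C_i,\rho_i,\delta_i$ of
$P_1,\dots,P_k$. These components, together with $\phi_j$ and $\psi_j$,
are the coordinates of the phase space
\[
\mathcal{M}=\mathbb{R}^{4N+2k|2N+2k}=\mathbb{R}^{2(N+g)|2g}.
\]
The word \emph{classical} will mean that all odd coordinates are set to
zero.

The even Poisson bracket on $\mathcal{M}$ is defined by
\begin{equation}\label{PB}
\{\phi_{ij},\psi_{ij}\}=1,\qquad
\{\la X,P_i\ra,\la Y,P_l\ra\}=-\la[X,Y],P_{i+l-k-1}\ra .
\end{equation}
Here $X,Y\in\g$ are constant and $P_i=0$ for $i<0$. The remaining
brackets follow by graded skew-symmetry or vanish. For $k=0$ this is the
structure used in \cite{YHMC}. The second formula is the Lie--Poisson
bracket of $t\g[t]/t^{k+2}\g[t]$, with the central part $P_0$ fixed.

We allow auxiliary odd constants. The letter $d$ denotes any even
derivation that annihilates them and $\lambda$, and $dL(\mu)$ means
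$dL(\lambda)$ evaluated at $\lambda=\mu$. For $h=\la Y,L(\mu)\ra$ with
$Y$ and $\mu$ constant, (\ref{PB}) gives
\begin{equation}\label{key}
\begin{gathered}
\{\phi_j,h\}=\frac{Y\phi_j}{\mu-\lambda_j},\qquad
\{\psi_j^T,h\}=-\frac{\psi_j^TY}{\mu-\lambda_j},\\
\{L(\lambda),h\}=\frac{[Y,L(\lambda)-L(\mu)]}{\mu-\lambda}.
\end{gathered}
\end{equation}
Indeed, the first two formulas follow from
$\la Y,S_j\ra=\psi_j^TY\phi_j$. They imply
$\{S_j,h\}=[Y,S_j]/(\mu-\lambda_j)$, which is the polar part of the
third, and its polynomial part is (\ref{PB}). By the Leibniz rule,
(\ref{key}) holds for every even function $h$ with
$dh=\la Y,dL(\mu)\ra$, even if $Y$ and $\mu$ are not constant.

In particular
$\{P(\lambda),\Delta(P(\mu))\}=2[P(\mu),P(\lambda)]/(\mu-\lambda)$ has
degree less than $k$ in $\mu$. So the last condition in (\ref{P}) only
fixes Casimir functions, and the bracket is well defined on
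$\mathcal{M}$.

The brackets between $P_i$ and $P_l$ vanish for $i+l\le k$. For
$i+l=k+1$ the nonzero ones are $\{C_i,A_l\}=-\{A_i,C_l\}=2$ and
$\{\rho_i,\rho_l\}=\{\delta_i,\delta_l\}=1$. This block anti-triangular
form shows that the bracket is nondegenerate. Let $\Gamma$ be the
classical value of the symmetric matrix of brackets of the odd
coordinates. Scaling the blocks with $i+l>k+1$ to zero does not change
its determinant. Therefore $\det\Gamma$ is a nonzero constant, and
\begin{equation}\label{sign}
\Gamma\ \mbox{has signature}\
\begin{cases}(g,g),&k\ \mbox{even},\\ (g+1,g-1),&k\ \mbox{odd}.\end{cases}
\end{equation}

\section{Binary nonlinearization}

From now on $a(\lambda),\dots,\delta(\lambda)$ are the entries of
$L(\lambda)$, and $\Delta(\lambda)=\Delta(L(\lambda))$. Since
$\Delta(\lambda)=-\lambda^{2k}+O(\lambda^{k-1})$, we may define
polynomial functions $h_n$ and $W_i$ on $\mathcal{M}$ by
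\begin{equation}\label{h}
\sqrt{-\Delta(\lambda)}=\lambda^k-\sum_{n\ge0}h_n\lambda^{-n-1},\qquad
W=\frac{L}{\sqrt{-\Delta}}=\sum_{i\ge0}W_i\lambda^{-i}.
\end{equation}
Then $W_0=\sigma$ and $\Delta(W)=-1$. Thus $\la\sigma,W_1\ra=0$, and
$Q=W_1$ defines $u$ as a function on $\mathcal{M}$.

We have $d(-\sqrt{-\Delta(\mu)})=\la W(\mu),dL(\mu)\ra$. Expanding
(\ref{key}) at $\mu=\infty$ and writing
$W^{(n)}=\sum_{i=0}^nW_i\lambda^{n-i}$, we find
\begin{equation}\label{ham}
\begin{gathered}
\{\phi_j,h_n\}=W^{(n)}(\lambda_j)\phi_j,\qquad
\{\psi_j^T,h_n\}=-\psi_j^TW^{(n)}(\lambda_j),\\
\{L,h_n\}=[W^{(n)},L].
\end{gathered}
\end{equation}
Hence $\Delta(\lambda)$ is conserved and $\{h_m,h_n\}=0$. The function
$f_j$ scales $\phi_j$ and $\psi_j$ oppositely, so $\{L,f_j\}=0$. Thus all
$f_j$ and $h_n$ are in involution.

Along the flow of $h_1$ we have $W_x=[U,W]$, so $W=V$ by uniqueness in
(\ref{V}). The identity $L=\sqrt{-\Delta}\,V$ then gives $P=V^{(k)}$ and
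$\sum_jS_j=V_{k+1}-h_0\sigma$. With the equivalence noted after
(\ref{L}), this shows that the flow of $h_1$ is exactly the constrained
system (\ref{xflow}), (\ref{con}). The flow of $h_n$ gives
(\ref{tflow}), and the coefficient of $\lambda^{-1}$ in
$W_{t_n}=[W^{(n)},W]$ is (\ref{hier}). So joint solutions of the flows of
$h_1$ and $h_n$ yield solutions of the $n$-th super Dirac system. We call
the flows of the $h_n$, $n\ge0$, the \emph{constrained flows}.

Next we count the even integrals. The spectral polynomial
$R=-p^2\Delta$ is monic of degree $2g$, and by (\ref{cas}) and (\ref{P}),
\begin{equation}\label{R}
R(\lambda)=p(\lambda)^2\lambda^{2k}+O(\lambda^{N+g-1}),\qquad
R(\lambda_j)=-p'(\lambda_j)^2f_j^2 .
\end{equation}
By (\ref{h}), its coefficients at $\lambda^{N+g-1},\dots,\lambda^N$ are
related triangularly to $h_0,\dots,h_{g-1}$. The last $N$ coefficients
are then fixed by the values $R(\lambda_j)$. Thus the $N+g$ free
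coefficients of $R$ and the functions
$f_1^2,\dots,f_N^2,h_0,\dots,h_{g-1}$ are polynomials in one another.

\begin{Remark}\label{Rdep}
For $k=0$, the integrals $F_m$ of \cite{YHMC} are given by
$\frac12\Delta=\sum_{m\ge0}F_m\lambda^{-m}$, and the spatial Hamiltonian
there is $h_1=F_2+\frac12F_1^2$. Write $p=\sum_ip_i\lambda^i$. By
(\ref{cas}), $\frac12p\Delta$ has simple poles with residues
$\frac12p'(\lambda_j)f_j^2$. Its coefficient at $\lambda^{-m}$ gives
\begin{equation}\label{dep}
\sum_{i=0}^Np_iF_{m+i}
=\frac12\sum_{j=1}^N\lambda_j^{m-1}p'(\lambda_j)f_j^2,\qquad m\ge1 .
\end{equation}
So $F_{N+1},\dots,F_{2N}$ are polynomials in $F_1,\dots,F_N$ and the
$f_j$. For $N=1$, for instance, $F_2=\lambda_1F_1+\frac12f_1^2$. These
identities include the odd variables, so the independence asserted in
\cite[Theorem 1]{YHMC} does not hold. The temporal Hamiltonians $F_{n+1}$
used there are polynomials in $h_0,\dots,h_n$. All integrals found below
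are therefore conserved by their flows too.
\end{Remark}

Let $\Omega$ be the open part of $\mathcal{M}$ over the classical points
at which
\begin{equation}\label{Omega}
R\ \mbox{has only simple roots}\quad\mbox{and}\quad f_1\cdots f_N\ne0 .
\end{equation}
It is invariant under the constrained flows.

\begin{Lemma}\label{Lpi}
On the complexified classical phase space, the map
\[
\pi=(f_1,\dots,f_N,h_0,\dots,h_{g-1}):\
\mathbb{C}^{2(N+g)}\to\mathbb{C}^{N+g}
\]
is surjective, and it is a submersion wherever (\ref{Omega}) holds. The
set $\Omega$ is dense.
\end{Lemma}

\begin{proof}
Put $\hat a=pa$, $\hat b=pb$, $\hat c=pc$. Then $\deg\hat a<g$, the
polynomials $\hat b$ and $-\hat c$ are monic of degree $g$, and
$R=-\hat a^2-\hat b\hat c$. Conversely, take such a triple and numbers
$f_j$ satisfying (\ref{R}). Partial fractions give a polynomial $P$
satisfying (\ref{P}) and traceless $2\times2$ residues $S_j$ with
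$\det(S_j+f_j)=0$. We can therefore solve
\begin{equation}\label{rank1}
S_j+f_j=2\phi_j\psi_j^T
\end{equation}
and obtain a classical point. Every $R$ arises from a triple with
$\hat a=0$, so $\pi$ is surjective. The choice $R=p^2\lambda^{2k}+t$,
with a generic constant $t$, satisfies (\ref{Omega}). Hence
(\ref{Omega}) fails only on the zero set of a nonzero polynomial, and
$\Omega$ is dense.

Now assume (\ref{Omega}). By (\ref{cas}) and (\ref{rank1}), the
differential of $(\phi_j,\psi_j)\mapsto S_j$ has only the scaling
direction in its kernel, so it is onto. The polynomials
$\hat a,\hat b,\hat c$ have no common root, so $\hat b$ and
$\hat c+2t\hat a$ are coprime for some $t$. Variations with
$d\hat a=t\,d\hat b$ give
\[
-dR=(\hat c+2t\hat a)\,d\hat b+\hat b\,d\hat c ,
\]
and by B\'ezout's identity this is an arbitrary polynomial of degree less
than $2g$. In particular the $N+g$ free coefficients of $R$ can be varied
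independently while the others are kept fixed. As $f_j\ne0$, the map
$\pi$ is a submersion.
\end{proof}

\section{Odd integrals of motion}

The construction rests on an odd function on $\g$ which is invariant
only on the cone $\Delta=0$. Complex-valued functions are allowed until
the real form is discussed.

\begin{Lemma}\label{Ltheta}
For $X=\M(a,b,c,\rho,\delta)$ with $b$ invertible, let
\[
\Theta(X)=b^{-1/2}(a\rho+b\delta).
\]
For an odd constant $\epsilon$, define $Y_\epsilon\in\g$ by
$d(\epsilon\Theta)=\la Y_\epsilon,dX\ra$. If $\Delta(X)=0$, then
\begin{equation}\label{Y}
[Y_\epsilon,X]=0,\qquad [Y_{\epsilon'},Y_\epsilon]=-2\epsilon'\epsilon X .
\end{equation}
The same holds for $\Theta^*(X)=(-c)^{-1/2}(c\rho-a\delta)$ when $c$ is
invertible. If $\Delta(X)=0$ and both functions are defined, then
$\Theta^*=\pm\Theta$.
\end{Lemma}

\begin{proof}
Differentiation gives
\begin{equation}\label{Yeps}
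Y_\epsilon=b^{-1/2}\,\M\bigl(\epsilon\rho,\ 0,\
\epsilon(\delta-a\rho/b),\ \epsilon b,\ -\epsilon a\bigr).
\end{equation}
Substituting into (\ref{comm}), we obtain for arbitrary $X$
\begin{align*}
[Y_\epsilon,X]&=-\Delta(X)\,b^{-3/2}\,\M(0,0,2\epsilon\rho,0,\epsilon b),\\
[Y_{\epsilon'},Y_\epsilon]&=-2\epsilon'\epsilon\,
\M\bigl(a,\ b,\ c-\Delta(X)/b,\ \rho,\ \delta\bigr).
\end{align*}
This proves (\ref{Y}). The function $\Theta^*$ is $\Theta$ composed with
$(a,b,c,\rho,\delta)\mapsto(-a,-c,-b,\delta,-\rho)$, which is conjugation
by a constant matrix. So (\ref{Y}) holds for it as well.

If $\Delta=0$ and $bc$ is invertible, then $a$ is invertible,
$b(c\rho-a\delta)=-a(a\rho+b\delta)$ and
$\sqrt{-bc}=\pm(a+\rho\delta/a)$. Since $(a\rho+b\delta)\rho\delta=0$,
we get $\Theta^*=\pm\Theta$.
\end{proof}

Near a point of $\Omega$, the roots $e_1,\dots,e_{2g}$ of $R$ are even
analytic functions, by the implicit function theorem. They are the branch
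points of the spectral curve $y^2=-R(\lambda)$. They differ from the
$\lambda_j$, so they are simple zeros of $\Delta$. The classical values
of $b(e_m)$ and $c(e_m)$ cannot both vanish, since then those of $a(e_m)$
and $\Delta'(e_m)$ would vanish too. We define
\begin{equation}\label{chi}
\theta_m=\Theta(L(e_m)),\qquad
\chi_m=\frac{\theta_m}{\sqrt{-\Delta'(e_m)}}
=\left.\frac{a\rho+b\delta}{\sqrt{-b\,\Delta'}}\right|_{\lambda=e_m},
\end{equation}
using $\Theta^*$ where $b(e_m)$ is not invertible. By Lemma \ref{Ltheta},
the $\chi_m$ are defined on all of $\Omega$ up to order and signs. They
are thus single-valued on a finite unramified covering
$\widetilde\Omega$ of $\Omega$.

Let us compute their brackets. From $\Delta(e_m)=0$ we get
$de_m=-\la L,dL\ra/\la L,L'\ra$ at $\lambda=e_m$. Therefore
\begin{equation}\label{Z}
d(\epsilon\theta_m)=\la Z_{m,\epsilon},dL(e_m)\ra,\qquad
Z_{m,\epsilon}=\left.\Bigl(Y_\epsilon
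-\frac{\la Y_\epsilon,L'\ra}{\la L,L'\ra}L\Bigr)\right|_{\lambda=e_m},
\end{equation}
and (\ref{Y}) gives
\begin{equation}\label{ZZ}
[Z_{m,\epsilon},L(e_m)]=0,\qquad
[Z_{m,\epsilon'},Z_{m,\epsilon}]=-2\epsilon'\epsilon L(e_m).
\end{equation}
The first relation and the invariance of the form have the following
consequence, for any $\g$-valued function $E(\lambda)$ regular at $e_m$:
\begin{equation}\label{inv}
dL=[E,L]\quad\Longrightarrow\quad d\Delta=0,\quad de_m=0,\quad
d\theta_m=0 .
\end{equation}
Applied to (\ref{ham}) and to $\{L,f_j\}=0$, this shows that $\theta_m$
commutes with all $h_n$ and $f_j$. Hence it commutes with every function
of the coefficients of $R$.

By (\ref{key}), (\ref{Z}) and (\ref{ZZ}),
\begin{equation}\label{oddflow}
\{L(\lambda),\epsilon\theta_l\}
=\frac{[Z_{l,\epsilon},L(\lambda)]}{e_l-\lambda}.
\end{equation}
For $l\ne m$ we may apply (\ref{inv}), so $\{\theta_m,\theta_l\}=0$. For
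$l=m$, the right side of (\ref{oddflow}) has the value
$-[Z_{m,\epsilon},L'(e_m)]$ at $\lambda=e_m$. Hence
\[
\{\epsilon'\theta_m,\epsilon\theta_m\}
=-\la[Z_{m,\epsilon'},Z_{m,\epsilon}],L'(e_m)\ra
=2\epsilon'\epsilon\la L(e_m),L'(e_m)\ra=\epsilon'\epsilon\Delta'(e_m).
\]
The left side equals $-\epsilon'\epsilon\{\theta_m,\theta_m\}$, so
$\{\theta_m,\theta_m\}=-\Delta'(e_m)$. Altogether,
\begin{equation}\label{cliff}
\begin{gathered}
\{\chi_m,h_n\}=\{\chi_m,f_j\}=0,\\
\{\chi_m,\chi_m\}=1,\qquad \{\chi_m,\chi_l\}=0\quad(l\ne m).
\end{gathered}
\end{equation}

Let $\Xi$ be the coefficient matrix of the parts of the $\chi_m$ that
are linear in the odd coordinates. The classical value of the second line
of (\ref{cliff}) is
\begin{equation}\label{Xi}
\Xi\,\Gamma\,\Xi^T=1 .
\end{equation}
So $\Xi$ is invertible. By Lemma \ref{Lpi}, the functions $f_j$,
$h_0,\dots,h_{g-1}$ and $\chi_m$ are then \emph{independent}, in the
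sense that they belong to a coordinate system near every point of
$\widetilde\Omega$.

Finally, complex conjugation permutes the $\chi_m$ up to signs. On each
component of $\widetilde\Omega$, their span over $\mathbb{C}$ therefore
has a basis of real functions. On the real span of this basis the bracket
is a constant symmetric form, and taking linear parts identifies it with
$\Gamma$. By (\ref{sign}), it has an isotropic subspace of dimension $g$
for even $k$, and of dimension $g-1$ for odd $k$.

We use the definition adopted in \cite[Remark 2]{YHMC} from \cite{Je}: a
system of dimension $2M|2M'$ is Liouville integrable if it has $M$ even
and $M'$ odd integrals that are independent and in involution. We have
proved the following theorem.

\begin{Theorem}\label{T1}
Let $k\ge0$ and $g=N+k\ge1$. Under the constraint (\ref{con}), the
systems (\ref{xflow}) and (\ref{tflow}) become the commuting Hamiltonian
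flows of $h_1$ and $h_n$ on $\mathbb{R}^{2(N+g)|2g}$, and $Q=W_1$ maps
their joint solutions to solutions of (\ref{hier}). The $N+g$ even
functions $f_1,\dots,f_N,h_0,\dots,h_{g-1}$ and the $2g$ odd functions
(\ref{chi}) are integrals of all constrained flows, independent at every
point of $\widetilde\Omega$. The even ones are in involution, and the
odd ones satisfy (\ref{cliff}).

In particular, the constrained flows are Liouville integrable on
$\widetilde\Omega$, with the $g$ involutive odd integrals
$\chi_{2i-1}+\sqrt{-1}\,\chi_{2i}$. For even $k$, including the Bargmann
case, $g$ independent involutive odd integrals can be chosen real. For
odd $k$ there are $g-1$ real ones, which is the largest number that
(\ref{sign}) permits.
\end{Theorem}

\begin{Remark}
The case $k=0$, $N=1$ can be checked at sight. With
$\omega=\lambda_1+h_0$, the spatial flow gives $r_x=2\omega s$,
$s_x=-2\omega r$, $\alpha_x=\omega\beta$, $\beta_x=-\omega\alpha$. Write
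$r=\kappa\sin\vartheta$ and $s=\kappa\cos\vartheta$. Up to conserved even
factors, the two functions (\ref{chi}) are
\[
\alpha\sin\tfrac{\vartheta}{2}+\beta\cos\tfrac{\vartheta}{2},\qquad
\alpha\cos\tfrac{\vartheta}{2}-\beta\sin\tfrac{\vartheta}{2}.
\]
The half angle explains the square root in (\ref{chi}).
\end{Remark}

\begin{Remark}\label{R3N}
Choose a real basis $\eta_1,\dots,\eta_{2g}$ of the span of the $\chi_m$
that diagonalizes the bracket. Then $f_j$, $h_0,\dots,h_{g-1}$ and
$\eta_{2i-1}\eta_{2i}$ $(1\le i\le g)$ are even integrals in involution,
and the exterior product of their differentials is nonzero. For $k=0$
these are $3N$ functions, the number asserted in \cite{YHMC}.
\end{Remark}

\section{Decoupling and the general solution}

Let $D_m=\{\chi_m,\cdot\}$. By (\ref{cliff}) and the Jacobi identity,
$D_mD_l+D_lD_m=0$ for all $m,l$. The operators $1-\chi_mD_m$ commute, and
$D_m(1-\chi_mD_m)=0$. For each even coordinate $z^i$ of $\mathcal{M}$ put
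\begin{equation}\label{zbar}
\bar z^i=\prod_{m=1}^{2g}(1-\chi_mD_m)\,z^i .
\end{equation}
Then $D_m\bar z^i=0$, and $\bar z^i-z^i$ is at least quadratic in the odd
coordinates. Hence $(\bar z,\chi)$ is a coordinate system, and in it
$D_m=\partial/\partial\chi_m$.

A function annihilated by all $D_m$ depends only on $\bar z$. It is
therefore its own classical value, evaluated at $\bar z$. This
characterizes $\bar z^i$, which is thus real and single-valued on
$\Omega$. It also applies to $h_n$, $f_j$ and $\{\bar z^i,\bar z^l\}$.
Marking classical values by the superscript $0$, we obtain
\begin{equation}\label{split}
\begin{gathered}
\{\bar z^i,\bar z^l\}=\{z^i,z^l\}^0(\bar z),\qquad
\{\bar z^i,\chi_m\}=0,\\
h_n=h_n^0(\bar z),\qquad f_j=f_j^0(\bar z).
\end{gathered}
\end{equation}
So $\bar z$ follows the classical Dirac constrained flows, while $\chi$
is constant.

We now invert this change of variables. Let $\zeta_1,\dots,\zeta_{2g}$ be
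odd constants, and let $z_{(m)}$ be the point with coordinates
$(\bar z;\zeta_1,\dots,\zeta_m,0,\dots,0)$. Then $z_{(0)}$ is the
classical point $\bar z$. The quantities $e_m$ and
$\nu_m=(-\Delta'(e_m))^{-1/2}$ are the same at all these points. For any
function $F$, Taylor's formula gives
\[
F(z_{(m)})=(F+\zeta_mD_mF)(z_{(m-1)})
=\bigl(F-\nu_m\{F,\zeta_m\theta_m\}\bigr)(z_{(m-1)}),
\]
where we used $\theta_m(z_{(m-1)})=0$. Put
\[
Z_m=\nu_mZ_{m,\zeta_m}(z_{(m-1)}),\qquad
G_m(\lambda)=1+\frac{Z_m}{\lambda-e_m}.
\]
Every entry of $Z_m$ contains the factor $\zeta_m$, and $\zeta_m^2=0$. By
(\ref{key}) and (\ref{oddflow}), the step from $z_{(m-1)}$ to $z_{(m)}$
is therefore
\[
\phi_j\mapsto G_m(\lambda_j)\phi_j,\qquad
\psi_j^T\mapsto\psi_j^TG_m(\lambda_j)^{-1},\qquad
L\mapsto G_mLG_m^{-1}.
\]
It remains to compute $T=G_{2g}\cdots G_1$. At $z_{(0)}$ we have
$\rho=\delta=0$, and (\ref{Yeps}), (\ref{Z}) give
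\begin{equation}\label{K}
K_m:=\nu_mZ_{m,\zeta_m}(z_{(0)})=\M(0,0,0,\zeta_mv_m,\zeta_mw_m).
\end{equation}
In both charts of Lemma \ref{Ltheta}, the pair $(v_m,w_m)$ is determined,
up to the sign chosen for $\chi_m$, by
\begin{equation}\label{vw}
v_m^2=-\frac{b^0(e_m)}{\Delta'(e_m)},\qquad
v_mw_m=\frac{a^0(e_m)}{\Delta'(e_m)},\qquad
w_m^2=\frac{c^0(e_m)}{\Delta'(e_m)}.
\end{equation}

Formulas (\ref{chi})--(\ref{inv}) make sense for any $\g$-valued
function $L$ that is analytic near a simple zero $e_m$ of $\Delta(L)$.
For $l\ne m$, conjugation by the fixed matrix $G_l$ changes such an $L$
by $[Z_l,L]/(\lambda-e_l)$. This increment contains $\zeta_l$, so the
first-order Taylor formula is exact, and (\ref{inv}) gives
$\theta_m(G_lLG_l^{-1})=\theta_m(L)$. Differentiating this identity with
respect to $L$, we see from (\ref{Z}) that conjugating $L$ by $G_l$
conjugates $Z_{m,\epsilon}$ by $G_l(e_m)$. With
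$\widehat T=G_{m-1}\cdots G_1$, it follows that
$Z_m\widehat T(e_m)=\widehat T(e_m)K_m$. Consequently
\[
G_m\widehat T\Bigl(1-\frac{K_m}{\lambda-e_m}\Bigr)
=\widehat T+\frac{Z_m\widehat T-\widehat TK_m}{\lambda-e_m}
\]
is regular at $e_m$, and so is $T\,(1-K_m/(\lambda-e_m))$.

The matrix $T$ has only simple poles and equals $1$ at infinity, so
$T=1+\sum_mT_m/(\lambda-e_m)$. The regularity just proved gives, on
taking the residue at $e_m$,
\[
T_m=\Bigl(1+\sum_{l\ne m}\frac{T_l}{e_m-e_l}\Bigr)K_m .
\]
We iterate this relation. A product that contains some $K_l$ twice
vanishes, so the iteration stops and yields
\begin{equation}\label{T}
T(\lambda)=1+\sum_{q=1}^{2g}\
\sum_{\substack{m_1,\dots,m_q\\ {\rm distinct}}}
\frac{K_{m_1}K_{m_2}\cdots K_{m_q}}
{(e_{m_2}-e_{m_1})\cdots(e_{m_q}-e_{m_{q-1}})\,(\lambda-e_{m_q})}.
\end{equation}
Let $\mathcal{T}=\sum_mT_m$. This is the double sum in (\ref{T}) with the
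factor $\lambda-e_{m_q}$ omitted. The coefficient of $\lambda^{-1}$ in
$W=TW^0T^{-1}$ is $Q=Q^0+[\mathcal{T},\sigma]$. This completes the proof
of our second theorem.

\begin{Theorem}\label{T2}
On $\widetilde\Omega$, the variables (\ref{chi}) and (\ref{zbar}) split
the super Dirac constrained flows canonically into the classical Dirac
constrained flows and $2g$ constant odd variables. The general solution
in $\Omega$ is
\[
\phi_j=T(\lambda_j)\phi_j^0,\qquad
\psi_j^T=(\psi_j^0)^TT(\lambda_j)^{-1},\qquad L=TL^0T^{-1}.
\]
Here $(\phi^0,\psi^0,L^0)$ is the general classical solution satisfying
(\ref{Omega}). The matrix $T$ is given by (\ref{K})--(\ref{T}), with
$v_m,w_m$ chosen continuously along the solution, and the odd constants
$\zeta_m$ are the values of the $\chi_m$. The corresponding solution of
the super Dirac hierarchy is
\[
r=r^0-\mathcal{T}_{12}-\mathcal{T}_{21},\quad
s=s^0+\mathcal{T}_{11}-\mathcal{T}_{22},\quad
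\alpha=-\mathcal{T}_{23},\quad \beta=\mathcal{T}_{13}.
\]
\end{Theorem}

\begin{Remark}
The classical flows are integrable by quadratures, by Lemma \ref{Lpi} and
Liouville's theorem. Theorem \ref{T2} shows that the super flows need no
further integration. The solution is real when the classical solution is
real and the $\zeta_m$ obey the same conjugation relations as the
$\chi_m$.
\end{Remark}

\section{Polynomial and rational integrals}

We call a function on $\mathcal{M}$ \emph{rational} if it is a polynomial
in the odd coordinates whose coefficients are rational in the even ones.
Let $\Pi$ be the product of all $2g$ odd coordinates. By (\ref{Xi}),
\begin{equation}\label{top}
\chi_1\cdots\chi_{2g}=(\det\Xi)\,\Pi=\pm(\det\Gamma)^{-1/2}\,\Pi .
\end{equation}
Since $\det\Gamma$ is constant, $\Pi$ is an integral. We now show that it
is essentially the only rational integral besides the $f_j$ and $h_n$.
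We work at complex points, where (\ref{cliff}) and (\ref{split}) hold
with the same proofs.

Let $\mathcal{U}$ be the Zariski open set of complex classical points
that satisfy (\ref{Omega}) and at which $\hat b$ has simple roots
$\mu_1,\dots,\mu_g$, none of them a root of $pR$. A fibre $\Sigma$ of
$\pi|_{\mathcal U}$ is parametrized as in \cite[Chapter IIIa]{Mu}. Choose
points $(\mu_i,y_i)$ on the irreducible curve
$\mathcal{C}:\ y^2=-R(\mu)$, with $\mu_i$ as above, and set
\[
\hat b=\prod_{i=1}^g(\lambda-\mu_i),\qquad \hat a(\mu_i)=y_i,\qquad
\hat c=-(R+\hat a^2)/\hat b .
\]
Then solve (\ref{rank1}) with arbitrary $\phi_{1j}\ne0$. This maps a
dense open subset of $\mathcal{C}^g\times(\mathbb{C}^*)^N$ regularly onto
$\Sigma$. In particular, $\mathcal{U}$ is nonempty and $\Sigma$ is
irreducible.

Let $I\ne0$ be rational, with $\{I,h_n\}=0$ for all $n\ge0$. By (\ref{h})
and (\ref{R}), $I$ commutes with $f_j^2$, hence with $f_j$. Write locally
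\[
I=\sum_{J\subset\{1,\dots,2g\}}I_J(\bar z)\prod_{m\in J}\chi_m .
\]
By (\ref{split}), each $I_J$ commutes classically with the components of
$\pi$. Their Hamiltonian vector fields span the tangent spaces of the
fibres, by Lemma \ref{Lpi}. So each $I_J$ is locally constant on the
fibres.

Let $q$ be the lowest degree in the odd coordinates that occurs in $I$.
The part of degree $q$ is
\[
\sum_{|J|=q}I_J\prod_{m\in J}
\frac{\ell_m}{\sqrt{-b(e_m)\Delta'(e_m)}},\qquad
\ell_m=a(e_m)\rho(e_m)+b(e_m)\delta(e_m),
\]
where all even quantities take their classical values. Choose a point of
$\mathcal{U}$ where $I$ is regular and some $I_J$ with $|J|=q$ is
nonzero. On the fibre $\Sigma$ through this point the $e_m$ are
constants, and the $\ell_m$ form a basis of the odd linear forms, with
regular coefficients. Hence the coefficient $\gamma$ of
$\prod_{m\in J}\ell_m$ is a rational function on $\Sigma$. Since $I_J$ is
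locally constant on $\Sigma$, the product
$\gamma^2\prod_{m\in J}\hat b(e_m)$ is a nonzero constant.

Now vary $(\mu_1,y_1)$ and fix the other parameters. We find that
\[
\prod_{m\in J}(\mu-e_m)=\bigl(\xi_1(\mu)+\xi_2(\mu)y\bigr)^2
\quad\mbox{on }\mathcal{C}
\]
for some rational functions $\xi_1,\xi_2$. The coefficient of $y$ gives
$\xi_1\xi_2=0$, so the product equals $\xi_1^2$ or $-\xi_2^2R$. As the
$e_m$ are distinct, $J$ is empty or is the whole set. Thus $q=0$ or
$q=2g$.

The classical value of $I$ is rational and constant on the irreducible
fibres $\Sigma$. It therefore equals $\Phi_0\circ\pi$ for a rational
function $\Phi_0$. The difference $I-\Phi_0(f,h)$ is a rational integral
with zero classical value. By the preceding paragraph it is a multiple of
$\Pi$. By (\ref{top}) its coefficient is again constant on the fibres, so
it equals $\Phi_1\circ\pi$ with $\Phi_1$ rational.

Finally, suppose that $\Phi\circ\pi$ is a polynomial, and write $\Phi$ as
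a quotient of coprime polynomials. Since $\pi$ is surjective, the
numerator vanishes wherever the denominator does. So the denominator is
constant. If $I$ is a polynomial, this applies first to $\Phi_0$ and then
to $\Phi_1$. We arrive at the following classification.

\begin{Theorem}\label{T3}
The rational (respectively polynomial) integrals common to all
constrained flows are exactly the functions
\[
\Phi_0(f_1,\dots,f_N,h_0,\dots,h_{g-1})
+\Phi_1(f_1,\dots,f_N,h_0,\dots,h_{g-1})\,\Pi
\]
with $\Phi_0,\Phi_1$ rational (respectively polynomial). In particular,
no nonzero rational integral is odd, and the differentials of any
$N+g+2$ rational integrals have zero exterior product.
\end{Theorem}

\begin{Remark}
For $k=0$, at most $2N+1$ rational integrals of the constrained hierarchy
are independent, even in the weak sense of Remark \ref{R3N}. For
$N\ge2$, Theorem 1 of \cite{YHMC} therefore cannot be repaired by another
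choice of $3N$ polynomial or rational functions.
\end{Remark}

\section{Conclusions and remarks}

We have nonlinearized the super Dirac hierarchy under the symmetry
constraints of all orders. Theorem \ref{T1} gives the largest possible
number of independent odd integrals. For $k=0$ it corrects and
strengthens the integrability theorem of \cite{YHMC}. Theorem \ref{T2}
reduces the super flows to the classical ones by an explicit canonical
transformation, and Theorem \ref{T3} shows that the odd integrals cannot
be made rational.

Over $\mathbb{C}$, the matrix $\sigma$ is conjugate to a multiple of
${\rm diag}(-1,1,0)$ by a constant element of $SL(2,\mathbb{C})$. The
complex forms of the three theorems therefore hold for the super AKNS
hierarchy as well, including the higher implicit constraints left open in
\cite{YHH}.

Two questions are not treated here. The first is the behaviour of the
flows outside $\Omega$, where branch points collide or reach some
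$\lambda_j$ and (\ref{T}) becomes singular. The second is the
classification of the rational integrals of a single constrained flow,
since Theorem \ref{T3} concerns those common to the whole hierarchy.

\end{document}
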